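\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Rational curves avoiding singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the converse of a theorem of Flenner and Zaidenberg: a
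quasihomogeneous surface with a rational singularity contains closed
rational curves that miss the vertex. Without a group action, we show
that the smooth locus of an arbitrary normal projective surface is
rationally connected if and only if it carries no nonzero holomorphic
covariant tensor of positive degree. We also answer a question of
Flenner and Zaidenberg on polynomial curves and $L^2$-plurigenera in
all dimensions.
\end{abstract}

\maketitle
{\footnotesize \tableofcontents}

\section*{Introduction}

By the work of Schwarz and Halphen, the equation $x^a+y^b+z^c=0$ has a
solution in non-constant coprime polynomials exactly when
$1/a+1/b+1/c>1$. Flenner and Zaidenberg \cite{FlZa} placed this fact in
singularity theory. They call a variety {\em uniruled off $p$} if its
general point lies on a closed rational curve that misses the point $p$,
and they prove the following.

\begin{thm}[{\cite[Thms.~0.2, 0.3]{FlZa}}]\label{FZ} $\,$
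\begin{enumerate}
\item[(a)] If a variety is uniruled off an isolated Cohen--Macaulay
singular point, then this singularity is rational.
\item[(b)] Let $V$ be a normal affine surface with a good $\C^*$-action
and vertex $p$. If some closed rational curve in $V$ misses $p$, then
$(V,p)$ is rational. There is such a curve with one place at infinity if
and only if $(V,p)$ is a quotient singularity.
\end{enumerate}
\end{thm}

They ask whether the first assertion in (b) has a converse
\cite[Question~2.11]{FlZa}. In Section 1 we show that it does.

\begin{thm}\label{A}
For a normal affine surface $V$ with a good $\C^*$-action and vertex $p$
the following are equivalent:
\begin{enumerate}
\item[(i)] $(V,p)$ is a rational singularity;
\item[(ii)] some closed rational curve in $V$ misses $p$;
\item[(iii)] every finite subset of $V\setminus\{p\}$ lies on a closed
rational curve that misses $p$.
\end{enumerate}
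\end{thm}

Without the action, rationality is not enough. For instance, contracting
the $(-4)$-curve of a classical Coble surface gives a rational surface
with one quotient singularity and with $2K\sim 0$. Section 2 gives the
exact condition. We call a surface {\em ruled} if it has a morphism onto
a smooth curve with general fiber $\pP^1$.

\begin{thm}\label{B}
Let $X$ be a normal projective surface with smooth locus $U$, and
consider the condition
\begin{equation}\tag{$*$}
H^0\big(U,(\Omega^1_U)^{\otimes m}\big)=0\quad\mbox{for all } m\ge 1.
\end{equation}
\begin{enumerate}
\item[(a)] Two general points of $U$ lie on a complete rational curve in
$U$ if and only if $(*)$ holds.
\item[(b)] A general point of $U$ lies on a complete rational curve in
$U$ if and only if $(*)$ holds or $X$ is ruled.
\item[(c)] If $X$ is a rational surface and $U=X\setminus\{p\}$, then
$X$ is uniruled off $p$ if and only if $(*)$ holds.
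\end{enumerate}
\end{thm}

Resolving the singular points other than $p$ does not affect
uniruledness off $p$. So (b) characterizes this property for all normal
projective surfaces.

For smooth $X$, part (a) is Castelnuovo's theorem. For quotient
singularities its essential case is the theorem of Keel and McKernan
\cite{KeMc} on log del Pezzo surfaces, which we use. That theorem was
recently reproved and extended by Chen and Tseng \cite{ChTs}, and
carried over to klt Fano varieties of any dimension by Z.~Xu
\cite{XuZ}. These results on complete curves in the smooth locus assume
log terminal singularities. The point of Theorem \ref{B} is that nothing
is assumed about the singularities. In the opposite direction, C.~Xu
\cite[Thm.~1.6]{XuC} showed that a rationally connected smooth locus
forces rational singularities, and Ou \cite{Ou} described the rational
surfaces with canonical singularities for which $(*)$ fails. Zhu
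\cite{Zhu} proved a logarithmic analogue of (a), in which the curves are
allowed to meet the boundary.

In Section 3 we turn to the converse of Theorem \ref{FZ}(a) for germs. A
{\em node} of a resolution graph is a vertex of valency at least three.

\begin{thm}\label{C} $\,$
\begin{enumerate}
\item[(a)] A normal surface singularity whose minimal good resolution
graph has at most one node is rational if and only if it occurs as a
point $p$ of a projective surface that is uniruled off $p$.
\item[(b)] There is a rational surface singularity with two nodes that
occurs on no uniruled projective surface.
\end{enumerate}
\end{thm}

Finally, we answer \cite[Question~2.5]{FlZa}, under a weaker hypothesis
than the one proposed there. For curves with one place at infinity, the
two-dimensional and the quasihomogeneous cases are in \cite{FlZa}.

\begin{thm}\label{D}
Let $p$ be an isolated singular point of a normal affine variety $V$.
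Suppose that a general point of $V$ lies on a closed rational curve that
misses $p$ and has at most two places at infinity. Then the
$L^2$-plurigenera $\delta_m(V,p)$ vanish for all $m\ge1$. This fails for
three places.
\end{thm}

Varieties are defined over $\C$. For the terms klt, plt and dlt, and for
standard facts on surface singularities, we refer to \cite{KoMo}.

\section{Closed rational curves on quasihomogeneous surfaces}

\subsection{Preliminaries: free curves}

\begin{sit}\label{free}
A smooth quasiprojective surface $U$ is {\em uniruled} (resp.,
{\em rationally connected}) if one general point (resp., two general
points) can be put on a complete rational curve in $U$. By a
{\em tensor} on $U$ we mean a nonzero section of
$(\Omega^1_U)^{\otimes m}$ with $m\ge 1$. Nonzero pluricanonical forms
are tensors. A non-constant morphism $f:\pP^1\to U$ is {\em free} if
$f^*T_U$ is nef.

The following facts are standard \cite[II.3, II.7, IV.1, IV.3]{Kol}.
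Completeness of $U$ plays no role, since small deformations of a
complete curve in $U$ stay in $U$.
\begin{enumerate}
\item[(a)] $U$ is uniruled if and only if it contains a free curve. For
this it suffices that complete rational curves cover a non-empty subset
which is open in the classical topology. A general deformation of a free
curve misses any given finite set.
\item[(b)] If two general points are joined by a chain of two free
curves, then $U$ is rationally connected. A rationally connected $U$
carries no tensor.
\end{enumerate}
\end{sit}

\begin{lem}\label{dich}
If the smooth locus $U$ of a normal projective surface $X$ is uniruled
but not rationally connected, then $X$ is ruled.
\end{lem}

\begin{proof}
Let $C\subseteq U$ be a general member of a covering family of rational
curves. Its normalization is free, so $K_X\cdot C\le -2$. If $C^2>0$,
then any two members meet, which is excluded by \ref{free}(b). Thus
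$C^2=0$, and $C\cong\pP^1$ by adjunction. Hence $C$ is a fiber of a
ruling of the minimal resolution of $X$. The exceptional curves miss
$C$, so the ruling descends to $X$.
\end{proof}

\subsection{Rational functions with prescribed ramification}

Both main constructions need covers $\pP^1\to\pP^1$ in which given
ramification indices occur in given proportions. Song, Wen and Zhang
\cite{SWZ} solved the Hurwitz existence problem in prime degree by
lifting from positive characteristic. Our degrees are in general forced
to be composite. We also lift from positive characteristic, by a
dimension count in the manner of Mori.

\begin{prop}\label{hur}
Let $q_1,\dots,q_s\in\pP^1$ be distinct points. For each $i$ let there
be given finitely many positive integers $e_{ij}$ and positive rational
numbers $\theta_{ij}$ with $\sum_j\theta_{ij}=1$. Assume that
$$\chi:=2-s+\sum_{i,j}\theta_{ij}/e_{ij}>0 .$$
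Then there is a morphism $\varphi:\pP^1\to\pP^1$ of some degree $N\ge1$
such that
\begin{equation}\label{ram}
\varphi^*(q_i)=\sum_j e_{ij}Z_{ij},\qquad Z_{ij}\ge0,\qquad
\deg Z_{ij}=\theta_{ij}N/e_{ij},
\end{equation}
and the divisor $\sum_{i,j}Z_{ij}$ is reduced.
\end{prop}

\begin{proof}
By Riemann's existence theorem the position of the points is irrelevant,
so let $q_i=i$.

{\em Step 1: an inseparable solution.}
Let $g_i=e_{i1}$ be the least of the $e_{ij}$. Then $\sum(1-1/g_i)<2$.
So there is a non-constant $\varphi_0\in\bar\Q(t)$ whose multiplicities
over $q_i$ are all divisible by $g_i$. Indeed, if at most two $g_i$
exceed $1$ we use a power map, and otherwise we use Schwarz' solution
for a Platonic triple. After precomposing with another map, we may
assume that $\varphi_0(\infty)$ is none of the $q_i$ and that, for
$n=\deg\varphi_0$, all $\theta_{ij}n/(e_{ij}g_i)$ are integers.

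For a large prime $\ell$, a reduction of $\varphi_0$ to
$\bar{\mathbb F}_\ell$ has the same properties. Put $N=n\ell$. The fiber
of $\varphi_0(t^\ell)$ over $q_i$ is $g_i\ell\sum_{k=1}^{n/g_i}x_k$,
where the points $x_k$ need not be distinct. For $j\ge2$ write
$\theta_{ij}N/(e_{ij}g_i)=\sum_k m_{jk}$, with integers $m_{jk}$ such
that $|m_{jk}-\theta_{ij}\ell/e_{ij}|<1$. Set
$$Z_{ij}=g_i\sum_k m_{jk}x_k\quad(j\ge2),\qquad
Z_{i1}=\sum_k\Big(\ell-\sum_{j\ge2}e_{ij}m_{jk}\Big)x_k .$$
The coefficients of $Z_{i1}$ are $\theta_{i1}\ell+O(1)$, hence positive.
So (\ref{ram}) has a solution in characteristic $\ell$.

{\em Step 2: the scheme of solutions.}
Let $I=\bigsqcup I_i$, where $I_i$ indexes a list of exponents $e_\nu$
in which $e_{ij}$ is entered $\theta_{ij}N/e_{ij}$ times. Let $M$ be the
scheme over $\Z[1/s!]$ of tuples $(F_0,F_1,c_i,z_\nu)$ satisfying
\begin{equation}\label{eqs}
F_0-iF_1=c_i\prod_{\nu\in I_i}(t-z_\nu)^{e_\nu},\qquad i=1,\dots,s .
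\end{equation}
Here the $c_i$ are invertible, and $F_0,F_1$ are polynomials of degree
at most $N$ with no common zero as forms of degree $N$. There are
$2N+2+s+|I|$ unknowns and $s(N+1)$ equations. The difference is
$\delta:=\chi N+2$. By Krull's theorem, every component of $M$ through
the point from Step 1 has dimension at least $\delta+1$.

{\em Step 3: the fibers of $M$.}
Stratify a geometric fiber of $M$ according to which $z_\nu$ coincide. A
stratum is described by equations of the form (\ref{eqs}) with
$r\le|I|$ distinct roots and with merged exponents, again denoted
$e_\nu$. Suppose that $r_0$ of these exponents vanish in the ground
field.

To a tangent vector $(\dot F_0,\dot F_1,\dot c_i,\dot z_\nu)$ assign the
polynomial
$$W=\dot F_0F_1-F_0\dot F_1=(\dot F_0-i\dot F_1)F_1-(F_0-iF_1)\dot F_1$$
of degree at most $2N$. It vanishes at $z_\nu$ to order at least
$e_\nu-1$, and to order at least $e_\nu$ at the $r_0$ special roots. So
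$W$ lies in a space of dimension $\max(0,\,2N+1-sN+r-r_0)$. If $W=0$,
then $(\dot F_0,\dot F_1,\dot c_i)$ is a multiple of $(F_0,F_1,c_i)$ and
$e_\nu\dot z_\nu=0$ for all $\nu$. Thus the kernel has dimension at most
$1+r_0$, and the stratum has dimension at most
$$\max\big(1+r_0,\ \delta-(|I|-r)\big).$$

In characteristic $\ell$ we have $r_0\le sn$, so for large $\ell$ this
fiber has dimension at most $\delta$. By Step 2, some component of $M$
therefore has a fiber of dimension at least $\delta$ over $\C$. Over
$\C$ we have $r_0=0$, so the strata with $r<|I|$ have dimension less
than $\delta$. Hence there is a complex solution with distinct $z_\nu$,
and we take $\varphi=F_0/F_1$.
\end{proof}

\subsection{Rational singularities and closed rational curves}

\begin{sit}\label{dpd}
Let $V=\Spec A$ be a normal surface with a good effective $\C^*$-action.
By Pinkham \cite[\S5]{Pi},
$$A=\bigoplus_{n\ge0}H^0\big(\Gamma,\cO_\Gamma(\fl{nD})\big)T^n$$
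for a $\Q$-divisor $D$ of positive degree on the curve
$\Gamma=(V\setminus\{p\})/\C^*$. The geometric genus of $(V,p)$ is
$\sum_{n\ge0}h^1(\Gamma,\cO_\Gamma(\fl{nD}))$. So $(V,p)$ is rational if
and only if
\begin{equation}\label{rat}
\Gamma\cong\pP^1\quad\mbox{and}\quad\deg\fl{nD}\ge-1\quad
\mbox{for all }n\ge1 .
\end{equation}
\end{sit}

The fractions in the next proof are familiar from the criterion of
Jankins--Neumann and Naimi for horizontal foliations of Seifert
manifolds \cite{JaNe,Na}. We do not use that criterion.

\begin{lem}\label{farey}
If {\rm (\ref{rat})} holds, then $\deg\fl{\varphi^*D}\ge0$ for some
non-constant $\varphi:\pP^1\to\Gamma$.
\end{lem}

\begin{proof}
If $\deg\fl D\ge0$ take the identity. So let $\deg\fl D=-1$, and write
$D-\fl D=\sum r_iq_i$ with $1>r_1\ge r_2\ge r_3\ge\dots\ge0$. If
$r_1+r_2\ge1$, take a cyclic cover of sufficiently divisible degree
branched at $q_1$ and $q_2$.

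Otherwise let $u/m$ be a fraction with least denominator in the open
interval $(r_1,1-r_2)$. Let $a/b<u/m<c/d$ be its neighbors in the Farey
sequence of order $m$. Then $b+d=m$ and $bc-ad=1$. By minimality of $m$,
$$r_1\ge a/b,\qquad r_2\ge 1-c/d .$$
We have $\fl{mr_1}\le u-1$ and $\fl{mr_2}\le m-u-1$. So (\ref{rat}) with
$n=m$ forces $r_3\ge1/m$. Then also $r_1,r_2\ge1/m$, whence
$2\le u\le m-2$ and $b,d\ge2$. As $b$ and $d$ are coprime,
$\theta:=m/(bd)<1$.

Apply Proposition \ref{hur} with the single index $b$ over $q_1$, the
single index $d$ over $q_2$, and the indices $m$ and $1$ over $q_3$ in
the proportions $\theta$ and $1-\theta$. This is allowed, because
$$\chi=-1+\frac1b+\frac1d+\frac\theta m+1-\theta=\frac1{bd}>0 .$$
The resulting map of degree $N$ satisfies
$$\frac1N\deg\fl{\varphi^*D}\ \ge\ -1+\frac ab+\Big(1-\frac cd\Big)
+\frac\theta m=0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
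Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{FZ}.
Assume (i).

Suppose we have a non-constant $\varphi:\pP^1\to\Gamma$ and a function
$h\in\C(t)^*$ with $G:=\dv h+\varphi^*D\ge0$. The homomorphism
$fT^n\mapsto (f\circ\varphi)h^{-n}$ defines a non-constant rational map
$\gamma:\pP^1\dashrightarrow V$, and
$$\dv\gamma^*(fT^n)=\varphi^*(\dv f+nD)-nG .$$
The first term on the right is effective. For suitable $f$ and $n>0$ it
misses any given point. Hence $\gamma$ has a pole at each point of the
support of $G$, while elsewhere it is regular and does not take the
value $p$. Its image is thus a closed rational curve missing $p$. By
Lemma \ref{farey} such $\varphi$ and $h$ exist, which proves (ii).

For (iii), let $p_1,\dots,p_k\in V\setminus\{p\}$, and let $\varphi$ be
as in the lemma. Take a large and divisible integer $M$. Choose
$\psi:\pP^1\to\pP^1$ with ramification index $M$ at distinct points
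$t_0,\dots,t_k$, such that $\varphi\psi(t_i)$ is the orbit of $p_i$ for
$i\ge1$. If $\varphi^*D$ is not integral, require also that its
coefficient at $\psi(t_0)$ is not an integer.

The divisor $D'=(\varphi\psi)^*D$ is integral at all $t_i$, and
$\deg\fl{D'}\to\infty$ as $M\to\infty$. So a section $h$ of
$\cO(\fl{D'})$ can be given arbitrary nonzero values at
$t_1,\dots,t_k$. For the curve $\gamma$ attached to $(\varphi\psi,h)$,
the point $\gamma(t_i)$ lies in the orbit of $p_i$. Multiplying the
value of $h$ at $t_i$ by $\lambda\in\C^*$ moves $\gamma(t_i)$ by
$\lambda^{-1}$. Thus we can achieve $\gamma(t_i)=p_i$ for all $i$.
\end{proof}

\begin{exa}
For $D=\frac12q_1+\frac25q_2+\frac17q_3-q_4$ the construction applies
with $(b,d,m)=(2,5,7)$. The triple $(2,5,7)$ of isotropy orders is not
Platonic. So closed rational curves cover $V\setminus\{p\}$, although
every polynomial curve passes through $p$.
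\end{exa}

\begin{rem}
Theorem \ref{A} does not extend to dimension three. A normal cone over
an Enriques surface has a rational singularity. It is not uniruled off
the vertex, because the Enriques surface is not uniruled.
\end{rem}

\section{Rational curves in the smooth locus of a surface}

In \S\S2.1--2.2, $X$ is a normal projective rational surface with smooth
locus $U$. We obtain curves in $U$ by moving a multiple cover of a curve
$E$ which lies on another birational model of $X$. In the application,
$E$ is contracted to a singular point of $X$.

\subsection{Admissible vectors and patching}

\begin{nota}\label{set}
Let $Y$ be a normal projective surface, $\iota:Y\dashrightarrow X$ a
birational map, $E\subseteq Y$ a smooth rational curve, and
$S\subseteq E$ a non-empty finite set. We consider two situations. In
both we attach to each $q\in S$ a pair of local functions $(x,y)$ and
the vector $v=(v',v'')=(\ord_Ex,\ord_Ey)$.
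\begin{enumerate}
\item[(I)] $Y=\pP^1\times\pP^1$, $E=\pP^1\times\{\infty\}$, and $\iota$
embeds $(\pP^1\setminus S)\times\C$ into $U$. Here $x$ is a coordinate
on the first factor vanishing at $q$, and $y$ is the coordinate on $\C$.
Thus $v=(0,-1)$.
\item[(II)] $(Y,E)$ is plt, $S$ contains the singular points of $Y$ on
$E$, and $\iota$ embeds the complement of $E$ in some neighborhood of
$E$ into $U$. Analytically at $q$, the pair $(Y,E)$ is the quotient of
$(\C^2,\{\sigma_1=0\})$ by
$(\sigma_1,\sigma_2)\mapsto(\zeta\sigma_1,\zeta^{-v''}\sigma_2)$, where
$\zeta^{v'}=1$, $v'\ge1$ and $\gcd(v',v'')=1$. We put
$x=\sigma_1^{v'}$ and $y=\sigma_1^{v''}\sigma_2$.
\end{enumerate}
In both cases $z=x^{-v''}y^{v'}$ restricts to a local parameter of $E$
at $q$.

Fix a rational function $s$ on $Y$ with $\ord_Es=1$, taking $s=1/y$ in
(I). We enlarge $S$ so that $\dv s-E$ misses $E\setminus S$. At
$q\in S$ there is a unique monomial $x^{k'}y^{k''}$ such that
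$s/(x^{k'}y^{k''})$ restricts to a unit of $\cO_{E,q}$. For
$w=(w',w'')\in\Z^2$ put
$$e(w)=v'w''-v''w',\qquad k(w)=k'w'+k''w''.$$
Note that $e(v)=0$ and $k(v)=1$.
\end{nota}

\begin{defi}\label{adm}
Let $e(w)>0$. Consider a substitution
\begin{equation}\label{chart}
x=\mu^{Mv'}P(t,\mu),\qquad y=\mu^{Mv''}Q(t,\mu),
\end{equation}
where $M\ge1$ and $P,Q$ are meromorphic germs at $0\in\C^2$ such that
$P(t,0)$ and $Q(t,0)$ are nonzero constant multiples of $t^{w'}$ and
$t^{w''}$. Near the points $(t,0)$ with $0<|t|\ll1$ it defines a
holomorphic map to $Y$. We call $w$ {\em admissible at $q$} if, for some
such substitution, the composition with $\iota$ extends to a holomorphic
map
$$\{|t|<\varepsilon,\ 0<|\mu|<\varepsilon\}\longrightarrow U .$$

A {\em mixture} assigns to each $q\in S$ finitely many admissible
vectors $w$, with positive rational weights $\theta_{q,w}$ of sum $1$.
Its invariants are
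$$\chi=2-|S|+\sum_{q,w}\frac{\theta_{q,w}}{e(w)},\qquad
\kappa=\sum_{q,w}\theta_{q,w}\frac{k(w)}{e(w)} .$$
\end{defi}

\begin{prop}\label{patch}
If there is a mixture with $\chi>0$ and $\kappa=0$, then $U$ is
uniruled.
\end{prop}

\begin{proof}
Proposition \ref{hur} gives a map $\varphi:C=\pP^1\to E$ of some degree
$N$, together with an admissible vector $w(a)$ for each
$a\in\varphi^{-1}(S)$. The ramification index at $a$ is $e(w(a))$, and
$\sum_ak(w(a))=N\kappa=0$. Choose a rational function $f$ on $C$ with
divisor $\sum_ak(w(a))\,a$. Replacing $\mu$ by powers, we may assume
that the exponent $M$ in (\ref{chart}) is the same for all $a$.

Since $E\setminus S$ is Stein, a neighborhood of it retracts
holomorphically onto it. The retraction and the function $s$ identify a
smaller neighborhood with a neighborhood of the zero section in
$(E\setminus S)\times\C$. Put $C^\circ=C\setminus\varphi^{-1}(S)$. On a
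neighborhood $T^\circ$ of the zero section in $C^\circ\times\C$ define
$$T^\circ\to Y,\qquad (c,\nu)\mapsto\big(\varphi(c),\,f(c)\nu^M\big).$$

For $a\in\varphi^{-1}(S)$ let $T_a$ be a small bidisc carrying the
substitution (\ref{chart}) for $w=w(a)$. On $\{\mu=0\}$ the function $z$
is a constant multiple of $t^{e(w)}$. So we can identify this disc with
a neighborhood of $a$ in $C$ in such a way that its map to $E$ is
$\varphi$. Near a small annulus around $a$ the map $T_a\to Y$ then takes
the form
$$(t,\mu)\mapsto\big(\varphi(c(t,\mu)),\,\mu^Mg(t,\mu)\big),$$
where $c(t,0)=t$, and $g(t,0)$ is $t^{k(w)}$ times a unit at $t=0$.
Hence $g/f(c)$ has a holomorphic $M$-th root near the annulus, and the
restriction of this root to $\{\mu=0\}$ extends to a unit at $t=0$.

Glue $T_a$ to $T^\circ$ along the annulus by $c=c(t,\mu)$ and
$\nu=\mu\,(g/f(c))^{1/M}$. This is compatible with the maps to $Y$.
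After shrinking we get a smooth analytic surface $T\supseteq C$ in which
$C$ has trivial normal bundle. We also get a holomorphic map
$T\setminus C\to U$ which is generically a local isomorphism. By
Kodaira's theorem \cite{Kod}, $C$ moves in a family of disjoint smooth
rational curves filling a neighborhood of $C$. The images of the members
other than $C$ cover a non-empty open subset of $U$, and \ref{free}(a)
applies.
\end{proof}

\subsection{Admissible vectors attached to a curve}

Fix $q\in S$ and an irreducible curve $G\subseteq X$ with
$m:=\ord_Gx>0$. In situation (II) we assume that $\iota^{-1}$ contracts
$G$ to $q$. Then $G$ arises from the toric germ $(Y,q)$ by blowups, so
in both situations it defines a divisorial valuation of $\C(x,y)$. We
recall its Puiseux description.

\begin{lem}\label{pui}
There are an integer $h$, a Laurent polynomial $\Psi(\xi)$ with
exponents at most $h$, and a finite set $\Sigma\subseteq\C$, such that
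\begin{equation}\label{puiseux}
x=\xi^m,\qquad y=\Psi(\xi)+\xi^{h+1}u
\end{equation}
defines, at each point $(0,u)$ with $u\notin\Sigma$, a local isomorphism
to $U$ sending $\{\xi=0\}$ into $G$. In particular
$$\ord_G(dx)=m-1,\qquad\ord_G(dx\wedge dy)=m+h .$$
Every exponent $i$ of $\xi$ in the expression for $y$ satisfies
\begin{equation}\label{ineq}
iv'>mv''.
\end{equation}
\end{lem}

\begin{proof}
Extend $\ord_G$ to $\C(\xi,y)$. The extension is unramified, and
$\ord\xi=1$. If $y\xi^{-\ord y}$ has a constant residue $c$, subtract
$c\xi^{\ord y}$ from $y$ and repeat. The process stops, because
$\ord(y-\Psi(\xi))\le\ord(d\xi\wedge dy)$ for every Laurent polynomial
$\Psi$. We arrive at (\ref{puiseux}) with a unit $u$ of non-constant
residue. So the valuation is that of the line $\{\xi=0\}$, which gives
the first assertion.

In (I) the inequality (\ref{ineq}) is trivial. In (II) it follows from
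$\ord_Gz>0$.
\end{proof}

Write $\Psi(\xi)=y_0(\xi^m)+\psi(\xi)$, where no exponent of $\psi$ is
divisible by $m$. If $\psi=0$, put $j=0$. Otherwise write
$\psi=\xi^a\psi_0(\xi)$ with a polynomial $\psi_0$ such that
$\psi_0(0)\ne0$, and put
$$j=h+1-a\ge1,\qquad b=m/\gcd(a,m)\ge2 .$$
Finally set
$$w_n=w_n(G)=(nm,\ nh+1),\qquad n\ge0 .$$

For $n\ge2$, the vector $w_n$ describes $n$ intersection points with $G$
that merge in the limit. We arrange this by means of Shabat polynomials.
Dubouloz and Palka \cite{DuPa} used such polynomials in a related way to
construct \'etale endomorphisms of pseudo-planes.

\begin{lem}\label{vec}
The following vectors are admissible:
\begin{enumerate}
\item[(a)] $w_0=(0,1)$, at every point of $S$ in situation {\rm(II)};
\item[(b)] $w_1$;
\item[(c)] $w_b$ if $j=1$, and all $w_n$ with $n\ge2$ if $j\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) take $(\sigma_1,\sigma_2)=(\mu,t)$.

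For (b) substitute $\xi=\mu^{v'}t$ and $u=\mu^{mv''-(h+1)v'}$ into
(\ref{puiseux}). By (\ref{ineq}) this has the form (\ref{chart}) with
$M=m$ and $w=w_1$. Moreover $u\notin\Sigma$ for small $\mu\ne0$. So the
map to $U$ is holomorphic at the points with $\xi=0$, $\mu\neq0$. We
treat the points with $\xi\ne0$ at the end, and put $\tilde A=t$ for
that purpose.

For (c) let $d=n(j-1)+1$, where $n=b$ if $j=1$. We need a polynomial
$B(T)$ of degree $d$, distinct numbers $z_1,\dots,z_n$, and $m$-th roots
of unity $\zeta_\nu$ with
$$B\equiv\zeta_\nu^a \mod (T-z_\nu)^j,\qquad\nu=1,\dots,n .$$
Note that $\zeta_\nu^a$ can be any $b$-th root of unity. If $j=1$, take
$B=T$ and let the $z_\nu$ be these roots. If $j\ge2$, take a plane tree
with $n$ vertices of valency $j$ whose other vertices are ends. It has
$d$ edges. Let $B$ be its Shabat polynomial \cite[\S2.2]{LaZv},
normalized so that the black and the white vertices are sent to two
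distinct $b$-th roots of unity.

Put $A(T)=\prod(T-z_\nu)$. Let $B_\eta\in\C[\eta][T]$ be the polynomial
of degree less than $nj$ in $T$ with
$$B_\eta\equiv\zeta_\nu^a\,\psi_0\big(\zeta_\nu\eta A(T)\big)
\mod (T-z_\nu)^j,\qquad\nu=1,\dots,n .$$
Since $d<nj$, we have $B_0=\psi_0(0)B$. For a constant $c$ set
$$\xi=\eta A(T),\qquad x=\xi^m,\qquad
y=y_0(x)+\xi^aB_\eta(T)+c\,\xi^{h+1}.$$
For $\eta\ne0$ and $T$ near $z_\nu$, this is (\ref{puiseux}) with
$\zeta_\nu\xi$ in place of $\xi$ and with a holomorphic function
$u(T,\eta)$. The value $u(z_\nu,\eta)$ is the sum of
$c\,\zeta_\nu^{-h-1}$ and a Laurent polynomial in $\eta$ independent of
$c$. For general $c$ and $0<|\eta|\ll1$ it lies outside $\Sigma$. So
again the map to $U$ is holomorphic at the points with $\xi=0$,
$\eta\ne0$.

Now put $\delta=av'-mv''$, which is positive by (\ref{ineq}), and
substitute
$$T=t/\mu^\delta,\qquad\eta=\mu^{n\delta+dv'} .$$
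Then $\tilde A=\mu^{n\delta}A(T)$ is a polynomial in $(t,\mu)$ with
$\tilde A(t,0)=t^n$. The difference $B_\eta-B_0$ is divisible by $\eta$
and has degree at most $nj-1=d+n-2$ in $T$. Hence
$\tilde B=\mu^{d\delta}B_\eta(T)$ is also a polynomial in $(t,\mu)$, and
$\tilde B(t,0)$ is a nonzero multiple of $t^d$. We have
$$\xi=\mu^{dv'}\tilde A,\qquad x=\mu^{dmv'}\tilde A^m,\qquad
\xi^aB_\eta=\mu^{dmv''}\tilde A^a\tilde B .$$
By (\ref{ineq}) the other terms of $y$ have order greater than $dmv''$
in $\mu$. As $na+d=nh+1$, we obtain (\ref{chart}) with $M=dm$ and
$w=w_n$.

It remains to treat the points with $\xi\ne0$ in (b) and (c). In both
cases $x$ is holomorphic and vanishes at the origin, which suffices in
situation (I). Moreover $Q$ is a polynomial times $\tilde A^i$, with $i$
as in (\ref{ineq}). So in situation (II) the function
$z=\tilde A^{-mv''}Q^{v'}$ is also holomorphic and vanishes at the
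origin. Since $x=\sigma_1^{v'}$ and $z=\sigma_2^{v'}$, the points in
question go to points of $Y\setminus E$ close to $q$, and hence into
$U$.
\end{proof}

For a point $q$ of a smooth curve $E$ on a normal surface $Z$, define
$\alpha_q$ as follows. If $(Z,E)$ is plt at $q$, it is the order of the
cyclic quotient singularity $(Z,q)$. Otherwise $\alpha_q=\infty$. Recall
that $(Z,E)$ is plt at $q$ if and only if the minimal resolution of
$(Z,q)$ is a chain of rational curves, possibly empty, which $E$ meets
transversally at one end. In that case $\alpha_q$ is the determinant of
the chain.

\begin{lem}\label{index}
Let $Z$ be a normal projective surface birational to $Y$. In {\rm(I)}
assume that the first projection is a morphism on $Z$ whose fiber over
$q$ has support $G$. In {\rm(II)} assume that $Z\to Y$ is a morphism
whose only exceptional curve is $G$. Then for every $\varepsilon>0$
there is an admissible $w_n$, $n\ge1$, with
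$$1/e(w_n)<1/\alpha_q+\varepsilon ,$$
where $\alpha_q$ refers to the pair $(Z,E)$.
\end{lem}

\begin{proof}
We have $e(w_n)=v'+n(hv'-mv'')$. If $j\ge2$, this tends to infinity by
(\ref{ineq}), and we are done.

For $j\le1$ replace $y$ by $y-y_0(x)$. In (I) this changes the
trivialization over a punctured neighborhood of $q$. In (II) it is an
equivariant holomorphic change of the coordinate $\sigma_2$, by
(\ref{ineq}).

If $j=0$, then $G$ is the toric divisor with primitive vector $w_1$. So
$(Z,q)$ is the toric germ of the cone spanned by $v$ and $w_1$, and
$\alpha_q=e(w_1)$.

If $j=1$, then $y=\xi^h(c+\xi u)$ with $c\ne0$. Write $(m,h)=lv_*$ with
$l=m/b$, so that $v_*$ is primitive. Take a smooth toric model whose fan
runs from $v$ through $v_*$ to $w_0=(0,1)$. Let $D_*$ be the divisor of
$v_*$, and let $\sigma$ be a monomial of order one along $D_*$. Then
$\sigma$ and $\sigma'=y^bx^{-h/l}-c^b$ are local coordinates at a point
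of the open orbit of $D_*$. They have orders $l$ and $1$ along $G$, and
$\sigma'^{\,l}/\sigma$ has non-constant residue. Thus $G$ is the last
exceptional curve of $l$ successive blowups at this point of $D_*$ and
of its proper transforms.

It follows that the curves contracted to $q\in Z$ form the toric chain
between $v$ and $w_0$, with $D_*^2$ lowered by $l$. The curve $E$ meets
this chain at an end. Hence $(Z,E)$ is plt at $q$. Expanding the
determinant of the chain at $D_*$ gives
$$\alpha_q=\det(v,w_0)+l\det(v,v_*)\det(v_*,w_0)
=e(w_0)+lb\,e(v_*)=e(w_b).\qedhere$$
\end{proof}

\subsection{Del Pezzo surfaces with a non-quotient singularity}

We now choose the curve $E$. Extracting one exceptional curve and
contracting the other extremal ray is the basic step in \cite{KeMc}; see
also \cite{MiTs}.

\begin{prop}\label{str}
Let $X'$ be a normal projective rational surface of Picard number one,
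with rational singularities and with $-K_{X'}$ ample. Suppose that
$p\in X'$ is not a quotient singularity. Then there is a projective
birational morphism $Z\to X'$ from a normal surface, with a single
exceptional curve $E\cong\pP^1$, such that
\begin{equation}\label{two}
\sum_{q\in E}(1-1/\alpha_q)\ge2
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(I)] $Z$ has a ruling with irreducible fibers, and $E$ is a
section.
\item[(II)] There is a birational morphism $Z\to Y$ contracting a single
curve $G$ to a point of $E$. Here $Y$ has Picard number one, $(Y,E)$ is
plt, and $-(K_Y+E)$ is ample.
\end{enumerate}
\end{prop}

\begin{proof}
By Nadel vanishing the non-klt locus of $X'$ is connected, so it is
$\{p\}$. The minimal resolution of $p$ is a tree of smooth rational
curves with at least one node. Let $\Delta$ be the smallest subtree
containing all nodes. Contracting the remaining chains gives
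$Z_0\to X'$ with $(Z_0,\Delta)$ dlt. All partial resolutions used here
are projective and $\Q$-factorial, since the singularities are rational
\cite{Ar}.

Let $E$ be a component of $\Delta$, or the exceptional curve of a
weighted blowup of a double point of $\Delta$. Let $Z\to X'$ extract $E$
alone. We claim that (\ref{two}) holds. If $\Delta$ is irreducible, the
graph is star-shaped, and failure of (\ref{two}) would make $p$ a
quotient singularity \cite{Bri}. Otherwise, each branch of the graph at
$E$ that contains a node gives a point with $\alpha_q=\infty$. Either
there are two such branches, or $E$ is an end of $\Delta$. In the latter
case $E$ is a node, with one such branch and at least two more points
where $\alpha_q\ge2$. This proves the claim.

The divisor $K_{Z_0}+\Delta$ is not pseudoeffective, as its image
$K_{X'}$ is not. So the log minimal model program gives $g:Z_0\to Y$,
where $(Y,\Delta_Y)$ is a dlt Mori fiber space.

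Suppose that its base is a curve. A general fiber $F\cong\pP^1$ has
$\Delta_Y\cdot F\le1$. Equality holds, because $X'$ contains no curve of
self-intersection zero. Let $E$ be the horizontal component of $\Delta$.
The ruling descends to $Z$, and its fibers are irreducible because $Z$
has Picard number two. This is case (I).

Now let $Y$ have Picard number one. Then $g$ contracts as many curves as
$\Delta$ has components. We have $\Delta_Y\ne0$, since otherwise $X'=Y$
would be klt. If $\Delta_Y=E$ is irreducible, then $g$ factors through
$Z$, and $Z\to Y$ contracts one curve $G$. This curve meets $E$, since
$E^2$ changes sign. This is case (II).

Finally suppose that $\Delta_Y$ has two distinct components $E'$ and
$E''$. They meet. Since $(K_Y+\Delta_Y)\cdot E'<0$, they meet in just
one point $o$, which is a normal crossing point of the dlt pair.
Discrepancies increase strictly over the image of a contracted curve, so
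$g$ is an isomorphism over $o$. Take a rational function with divisor
$n'E'-n''E''$, where $n',n''>0$. A weighted blowup of $o$ turns it into
a morphism which is non-constant on the exceptional curve $E$. On this
blowup $K+\Delta_Y+E$ is the pullback of $K_Y+\Delta_Y$. So it is
negative on a component $F$ of a general fiber. This forces
$F\cong\pP^1$, $E\cdot F=1$ and $\Delta_Y\cdot F=0$. As before we obtain
case (I).
\end{proof}

\subsection{Tensors and rational connectedness}

\begin{prop}\label{uni}
If the smooth locus $U$ of a normal projective surface $X$ carries no
tensor, then $U$ is uniruled.
\end{prop}

\begin{proof}
By Castelnuovo's criterion $X$ is rational. The group $H^2(X,\cO_X)$ is
dual to $H^0(U,K_U)=0$. So the Leray sequence of a resolution shows that
$X$ has rational singularities. In particular $X$ is $\Q$-factorial.

By \cite[Thm.~1.1]{Fu} there is a sequence of $K$-negative extremal
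contractions $X\to X'$, where $X'$ has rational singularities, and
either $K_{X'}$ is semiample or $X'$ is a Mori fiber space. The first
case would give a pluricanonical form on $U$. If $X'$ is ruled, so is
$X$, and we are done. So let $X'$ have Picard number one, with $-K_{X'}$
ample. If $X'$ has only quotient singularities, its smooth locus is
uniruled by Keel and McKernan (\cite[1.3.1]{KeMc}; see also
\cite[Cor.~1.3]{ChTs}). Then $U$ is uniruled by \ref{free}(a).

In the remaining case we apply Proposition \ref{str}, and look for a
mixture as in Proposition \ref{patch}.

\smallskip
{\em Case} (II). We are in situation \ref{set}(II), with $S$ chosen to
contain the image $q$ of $G$. Let $(\chi_n,\kappa_n)$ be the invariants
obtained by using $w_n(G)$ at $q$ and $w_0$ at the other points of $S$.
By adjunction, and by the definition of $k$,
$$\chi_0=-(K_Y+E)\cdot E>0,\qquad
\kappa_0=(\dv s-E)\cdot E=-E^2<0 .$$

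With the data of $G$ at $q$, put $\lambda=(hv'-mv'')/m$. Then
$e(w_n)=v'+nm\lambda$. The linear form $k(w)-w'/v'$ vanishes at $v$, so
it is a multiple of $e(w)$. It follows that
$(1+\lambda k(w_n))/e(w_n)$ does not depend on $n$. Thus
$$\chi_n+\lambda\kappa_n=\tau:=\chi_0+\lambda\kappa_0
=-\big(K_Y+(1+\lambda)E\big)\cdot E .$$

We claim that $\tau>0$. The form $dx\wedge dy/x$ has divisor $(v''-1)E$
near $q\in Y$, and it has order $h$ along $G$. With this representative,
$K_Y+(1+\lambda)E$ equals $(h/m)\dv x$ near $q$. Hence its pullback to
$Z$ is $K_Z+(1+\lambda)E$. The image of this divisor in $X'$ is
$K_{X'}$, which is not pseudoeffective. As $Y$ has Picard number one,
the claim follows.

By (\ref{two}) and Lemma \ref{index}, there is an admissible $w_n$ with
$\chi_n<\min(\chi_0,\tau)$. From $\chi_n<\chi_0$ we get $e(w_n)>v'$, so
$\lambda>0$. From $\chi_n<\tau$ we then get $\kappa_n>0$. So a suitable
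mixture of $w_0$ and $w_n$ at $q$ has $\kappa=0$ and $\chi=\tau>0$.

\smallskip
{\em Case} (I). If $E$ appears as a curve on $X$, then the general
fibers of the ruling lie in $U$, and we are done. Assume that it does
not. Trivialize the ruling outside a finite set $S$, with
$E=\{y=\infty\}$, so that we are in situation \ref{set}(I). Here
$e(w)=w'$ and $k(w)=-w''$.

For $q\in S$ let $\cG_q$ be the finite set of curves $G\subseteq X$ with
$\ord_Gx>0$. It contains the proper transform $G_q$ of the fiber of $Z$
over $q$. Enlarge $S$ so that every curve of $X$ outside
$(\pP^1\setminus S)\times\C$ belongs to some $\cG_q$. Add to $S$ also
one general point $q_0$. Then $\cG_{q_0}=\{G_{q_0}\}$, with
$w_1=(1,0)$, and we use only $n=1$ at this point.

Let $(m_q,h_q)$ be the data of $G_q$, and let $\omega\ne0$ be a rational
$1$-form on the base. Computing the divisor of $\omega\wedge dy$ by
Lemma \ref{pui} gives $K_{X'}\equiv-\tau F$, where $F$ is the image of a
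general fiber and
$$\tau=2-\sum_{q\in S}(1+h_q/m_q).$$
Thus $\tau>0$. If we use one vector $w_{n_q}(G_q)$ at each $q$, then
$\chi+\kappa=\tau$. By (\ref{two}) and Lemma \ref{index} we can choose
these vectors to be admissible, with $\chi<\tau$. This gives a mixture
with
\begin{equation}\label{point}
\kappa>0,\qquad\chi+\kappa>0 .
\end{equation}

Consider now all mixtures of the chosen vectors and of the vectors
$w_1(G)$, $G\in\cG_q$. Their invariants $(\chi,\kappa)$ are the rational
points of a rational convex polygon $R$.

Suppose that one of them has $\chi>0$ and $\kappa>0$. At $q_0$ every
vector $(1,i)$ with $i\ge0$ is admissible, by the substitution $x=t$,
$y=t^i/\mu$. Mixing $(1,0)$ with $(1,i)$, $i\gg0$, lowers $\kappa$ to
zero without changing $\chi$. So Proposition \ref{patch} applies.

Otherwise $R$ misses the open positive quadrant. Then there are rational
numbers $\beta,\beta'\ge0$, not both zero, with
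$\beta\chi+\beta'\kappa\le0$ on $R$. By (\ref{point}) we have
$\beta'<\beta$. Put $\lambda=\beta'/\beta\in[0,1)$ and
$$d_q=\min_{G\in\cG_q}\frac{m_G-1+\lambda(h_G+1)}{m_G}.$$
For the mixture given by the vectors $w_1(G)$ of minimizing curves, the
inequality $\chi+\lambda\kappa\le0$ reads $\sum d_q\ge2$. So, for
sufficiently divisible $N$, there is a nonzero differential
$f\omega^{\otimes N}$ on $\pP^1$ which is regular off $S$ and has order
at least $-Nd_q$ at each $q\in S$. The rational tensor
$$f\,\omega^{\otimes N(1-\lambda)}\otimes
(\omega\wedge dy)^{\otimes N\lambda}$$
is regular on $(\pP^1\setminus S)\times\C$. Its order along
$G\in\cG_q$ is at least
$$-Nm_Gd_q+N(1-\lambda)(m_G-1)+N\lambda(m_G+h_G)\ge0 .$$
It is therefore a tensor on $U$, contrary to the hypothesis.
\end{proof}

\begin{lem}\label{ruled}
Let $X\to\pP^1$ be a ruling of a normal projective surface with smooth
locus $U$. Let $m_q$ be the least multiplicity of a component of the
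fiber over $q$. If $\sum(1-1/m_q)<2$, then $U$ is rationally connected.
Otherwise $U$ carries a tensor.
\end{lem}

\begin{proof}
If the sum is at least $2$, then for divisible $N$ there is a nonzero
$N$-fold differential on $\pP^1$ with poles of order at most
$N(1-1/m_q)$. Its pullback is regular on $U$.

Let the sum be less than $2$. Trivialize the ruling outside a finite set
$S$, with fiber coordinate $y$. For $q\in S$ choose a component $G_q$ of
multiplicity $m_q$. By Proposition \ref{hur} there is a map
$\varphi:\pP^1\to\pP^1$ whose ramification indices over each $q\in S$
all equal $m_q$. At a point over $q$ take a local coordinate $\xi$ with
$\xi^{m_q}=x\circ\varphi$. Choose a rational function $y(t)$ such that,
at each of these finitely many points,
$$y\equiv\Psi(\xi)+\xi^{h+1}u_0\mod\xi^{h+2},\qquad u_0\notin\Sigma,$$
with the data of Lemma \ref{pui} for $G_q$. Then $(\varphi,y)$ maps
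$\pP^1$ into $U$. We may also prescribe the values of $y$ at two further
points, so the curve can be made to pass through two general points of
$U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) Necessity of $(*)$ is \ref{free}(b). If $(*)$ holds, then $X$ is
rational and $U$ is uniruled by Proposition \ref{uni}. By Lemma
\ref{dich}, either $U$ is rationally connected or $X$ is ruled over
$\pP^1$. In the latter case $U$ is rationally connected by Lemma
\ref{ruled}.

(b) This follows from (a) and Lemma \ref{dich}.

(c) By (b) we need only check $(*)$ when $X$ is ruled over $\pP^1$.
Every fiber that misses $p$ has a reduced component. So
$\sum(1-1/m_q)<1$, and Lemma \ref{ruled} applies.
\end{proof}

\section{Local consequences and complements}

\subsection{Star-shaped singularities}

\begin{proof}[Proof of Theorem \ref{C}{\rm(a)}]
One implication is Theorem \ref{FZ}(a). For the other, let $(X,p)$ be
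rational, with $X$ an affine representative. If the graph has no node,
the singularity is a cyclic quotient, and Theorem \ref{A} applies. So
assume that there is one node.

We first recall the degeneration to a quasihomogeneous singularity, for
which see \cite[\S6]{ToWa}. Let $\sigma:Z\to X$ extract the central
curve $E$. There is a $\Q$-divisor $D$ on $E$ with multiplicative
isomorphisms
$$\cO_Z(-nE)/\cO_Z(-(n+1)E)\cong\cO_E(\fl{nD}),$$
and the surface $V$ of \ref{dpd} attached to $(E,D)$ has the same
resolution graph as $(X,p)$. Rationality depends only on the graph
\cite{Ar}, so $H^1(\cO_E(\fl{nD}))=0$ for $n\ge0$. Serre vanishing and
descending induction give $R^1\sigma_*\cO_Z(-nE)=0$ for $n\ge0$. Hence
the graded ring of the filtration by $\ord_E$ is the coordinate ring of
$V$. The Rees algebra yields a flat family with special fiber $V$ and
all other fibers isomorphic to $X$, in which $p$ tends to the vertex.

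Let $\bar V$ be a projective completion of $V$ which is smooth off the
vertex. By Theorem \ref{A} its smooth locus $U$ is rationally connected.
By duality, $H^2(\bar V,T_{\bar V})$ and $H^2(\bar V,\cO_{\bar V})$ are
dual to $H^0(U,\Omega^1_U\otimes K_U)$ and $H^0(U,K_U)$, so both vanish.
The first vanishing implies that every deformation of the singular germ
is induced by a deformation of $\bar V$ \cite[Prop.~6.4]{Wa}. The second
implies that the nearby fibers are projective. So $(X,p)$ occurs on a
projective surface which is a small deformation of $\bar V$. A free
curve in $U$ deforms to a free curve in the smooth locus of that
surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(b)}]
Take two copies of the graph $E_6$, and join the end of a long arm of
each to one additional $(-4)$-curve. The fundamental cycle $Z$ has the
multiplicities
$$\begin{array}{ccccccccccc}
2&3&4&3&2&1&2&3&4&3&2\\
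 & &2& & & & & &2& &
\end{array}$$
with $Z^2=-4$ and $K\cdot Z=2$. By Artin's criterion \cite{Ar} this is
the graph of a rational singularity.

Suppose that it occurs on a uniruled projective surface. Resolve that
surface and contract the two configurations $E_6$. We get a uniruled
surface $X$ whose only singularities are two $E_6$ points.

Let $C$ be an irreducible curve through one of these points, with
$K_X\cdot C<0$ and $C^2\le0$. Its proper transform on the minimal
resolution is a $(-1)$-curve. The inverse Cartan matrix of $E_6$ has
positive entries, and its diagonal entries are at least $4/3$. So
$C^2\ge-1+4/3>0$, a contradiction.

Hence the minimal model program for $X$ never touches the singular
points, and it cannot end with a ruling. So it ends with a del Pezzo
surface having two $E_6$ points. The minimal resolution of this surface
has Picard number $13$, so $K^2\le10-13<0$. This is absurd.
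\end{proof}

We do not know a description of the graphs with two or more nodes that
do occur at a point $p$ of a surface uniruled off $p$.

\subsection{Curves with at most two places at infinity}

Recall from \cite[\S1.1]{FlZa} the meaning of $\delta_m(V,p)=0$: every
$m$-canonical form on a punctured neighborhood of $p$ has poles of order
less than $m$ along the exceptional divisors of a good resolution.

\begin{proof}[Proof of Theorem \ref{D}]
Let $n=\dim V$. Choose a normal projective completion $\bar V$ and an
effective ample Cartier divisor $H$ with support $\bar V\setminus V$.
The spaces of stable maps to $\bar V$ are projective and countable in
number \cite{FuPa}. After a generically finite base change we therefore
obtain a smooth projective variety $T$ of dimension $n-1$, a flat
projective family $\pi:\cC\to T$ of nodal curves of genus zero, and a
surjective morphism $f:\cC\to\bar V$. A general fiber of $\pi$ misses
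$f^{-1}(p)$ and meets $f^{-1}(H)$ in at most two points. We may assume
that $\pi$ is smooth over the complement of a normal crossing divisor.

Let $\cC\to W\to\bar V\times T$ be the Stein factorization, so that
$$W=\Proj_T\bigoplus_{k\ge0}\pi_*f^*\cO(kH).$$
A nef line bundle on a nodal curve of genus zero has no $H^1$. So $W$ is
flat over $T$, and its formation commutes with base change. The fiber
$W_t$ arises from $\cC_t$ by contracting the maximal subtrees on which
$f$ is constant. If such a subtree $\Gamma$ has $k$ neighbors, its image
is a singularity isomorphic to the union of the axes in $\C^k$.

We claim that $k\le2$ if $f(\Gamma)\in V$. Restrict $\cC$ to a general
curve germ through $t$. The closure of $\cC_t\setminus\Gamma$ has $k$
connected components $B_1,\dots,B_k$. The divisor $f^*H$ meets each
$B_i$ and misses $\Gamma$. Suppose that its horizontal part misses some
$B_i$. Then the part $H_i$ of $f^*H$ supported in $B_i$ is nonzero and
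disjoint from the rest. So $f^*H\cdot H_i=H_i^2<0$, although $f^*H$ is
nef. Thus the horizontal part meets every $B_i$. It meets $\cC_t$ in at
most two points, and the claim follows.

So over $V$ the fibers of $W\to T$ are nodal. There $W$ is locally
either smooth or given by $uv=t_1^{a_1}\cdots t_{n-1}^{a_{n-1}}$. Such
singularities are toric and Gorenstein, hence canonical. The preimage
$A\subseteq W$ of $p$ is finite over $T$ and does not dominate $T$. So
$A$ has codimension at least two.

Let $\omega$ be an $m$-canonical form on a punctured neighborhood of
$p$. Its pullback to $W$ extends across $A$. As $W$ is canonical, it is
regular on every resolution of $W$ over a neighborhood of $A$. Let $E$
be an exceptional divisor over $p$. On some resolution of $W$ there is a
prime divisor dominating $E$, say with ramification index $e$. Then
$$e\ord_E\omega+m(e-1)\ge0 ,$$
so $\ord_E\omega>-m$. Thus $\delta_m(V,p)=0$.

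For the last assertion take $D=\frac13(q_1+q_2+q_3)$ on $\pP^1$ in
\ref{dpd}. The construction in the proof of Theorem \ref{A}, with
$\varphi={\rm id}$ and $h=1$, gives a closed rational curve with three
places at infinity that misses $p$. Its translates cover a dense open
subset of $V$. The triple $(3,3,3)$ is not Platonic, so $(V,p)$ is not a
quotient singularity. Hence some $\delta_m(V,p)$ is nonzero, by
Watanabe's theorem \cite[Thm.~3.9]{KiWa}.
\end{proof}

\end{document}
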